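\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts, mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\data}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
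\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title[Invariant subspaces with compactly supported generators]{Approximation by group invariant subspaces with compactly supported generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\allowdisplaybreaks[2]

\begin{abstract}
Let $\Gamma$ be a crystallographic group. Among the $\Gamma$-invariant subspaces of $L^2(\R^d)$ with $\kappa$ generators there is one that best fits a given data set, but its generators may decay very slowly. We determine how much accuracy is lost if the generators must be smooth, supported in a ball of radius $R$, and have orthonormal orbits. For data with finite moments of order $2s$ the worst loss is, up to logarithmic factors, $R^{-\min(s,\beta)}$. Here $\beta=1$ if the point group of $\Gamma$ contains a reflection, and $\beta=2$ otherwise. The upper bound requires no spectral gap and is independent of the number of data. The lower bound holds for all generators with fixed frame bounds.

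\

{\scshape R\'esum\'e}. Soit $\Gamma$ un groupe cristallographique. Nous d\'eterminons la perte de pr\'ecision subie, dans l'approximation de donn\'ees par des sous-espaces $\Gamma$-invariants, lorsque les g\'en\'erateurs doivent \^etre lisses, \`a support dans une boule de rayon $R$ et d'orbites orthonorm\'ees. Pour des donn\'ees ayant des moments d'ordre $2s$, la perte maximale vaut $R^{-\min(s,\beta)}$ \`a des facteurs logarithmiques pr\`es, o\`u $\beta=1$ si le groupe ponctuel contient une r\'eflexion et $\beta=2$ sinon. La majoration ne suppose aucun trou spectral et ne d\'epend pas du nombre de donn\'ees.
\end{abstract}

\maketitle

\section{Introduction}

Spaces spanned by the lattice translates of a few functions underlie sampling theory, spline approximation and multiresolution analysis. Such a model can be fitted to observed signals. Aldroubi, Cabrelli, Hardin and Molter \cite{ACHM07} found the shift-invariant space with a prescribed number of generators that is closest to a finite data set; see also \cite{CM16}. Barbieri, Cabrelli, Hern\'andez and Molter \cite{BCHM20} solved the same problem for spaces that are also invariant under a finite group of symmetries, such as rotations and reflections.

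The optimal generators are assembled, frequency by frequency, from eigenvectors of the Gramian of the data. These eigenvectors jump where eigenvalues cross, and even without crossings they may admit no continuous choice. The generators then decay slowly, while computations call for generators with compact support. This shortcoming is pointed out in \cite{BCHM23}. There smooth generators are obtained by optimizing inside a Paley--Wiener space, which rules out compact support.

The same difficulty appears in other settings. Principal component filter banks \cite{TG95} have in general infinite filters, and finite approximants are designed numerically \cite{TV06}. The closest rigorous results that we know concern Wannier functions \cite{MPPT18, BTY25, BTY26}. They describe how fast the exact generators of a shift-invariant space can decay, in dimension at most three and in the presence of a spectral gap. Obstructions to continuous diagonalization, exact or approximate, are studied in \cite{GP84, Xue10}. These works do not say what accuracy can be reached with generators of a given support. We answer this question, up to logarithmic factors, for every crystallographic group. As far as we know the answer is new already for $\Gamma=\Z^d$.

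Let $\Gamma$ be a discrete cocompact group of isometries $\gamma x=g_\gamma x+\tau_\gamma$ of $\R^d$, with translation lattice $\Lambda$ and point group $G=\{g_\gamma\}$. We do not assume that $\Gamma$ splits. Functions are complex valued, and $\pi(\gamma)f=f\circ\gamma^{-1}$. For $\Phi=\{\varphi_i\}_{i=1}^\kappa\subset L^2(\R^d)$ let $S_\Gamma(\Phi)$ be the closed span of the orbit $(\pi(\gamma)\varphi_i)_{\gamma\in\Gamma,\,i\le\kappa}$. We call $\Phi$ \emph{orthonormal} if this orbit is an orthonormal family, and we write $B_R=\{|x|\le R\}$.

The first result says that orthonormality can be kept when generators are truncated.

\begin{TheoA}
There is $C=C(\Gamma)$ with the following property. For every orthonormal $\{\varphi_i\}_{i=1}^\kappa$ and every $R\ge1$ there is an orthonormal $\{\varphi_i'\}_{i=1}^\kappa$, supported in $B_{CR}$, such that
$$
\sum_{i=1}^\kappa\|\varphi_i-\varphi_i'\|^2\le C\sum_{i=1}^\kappa\int_{|x|>R}|\varphi_i(x)|^2dx .
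$$
\end{TheoA}

This is proved as Theorem \ref{theo:trunc}. For data $\data=\{f_1,\dots,f_m\}\subset L^2(\R^d)$ and a closed subspace $V$ with orthogonal projection $P_V$, set
$$
\E[V;\data]=\sum_{i=1}^m\|f_i-P_Vf_i\|^2,\qquad
\E_\kappa(\data)=\min_{\#\Phi\le\kappa}\E[S_\Gamma(\Phi);\data].
$$
For split groups, $\E_\kappa(\data)$ is the optimal error computed in \cite{BCHM20}. Let
$$
\|\data\|_s^2=\sum_{i=1}^m\int_{\R^d}(1+|x|)^{2s}|f_i(x)|^2dx ,
$$
and let $\beta=1$ if $G$ contains a reflection in a hyperplane, and $\beta=2$ otherwise. Our main result is the following.

\begin{TheoB}
Let $\kappa\ge1$ and $s>0$. There are constants $C,a,R_0$, depending only on $\Gamma,\kappa,s$, such that for every data set $\data$ and every $R\ge R_0$ there is an orthonormal family $\Phi$ of $\kappa$ smooth functions supported in $B_R$ with
$$
\E[S_\Gamma(\Phi);\data]\le\E_\kappa(\data)+C\,\frac{(\log R)^a}{R^{\min(s,\beta)}}\,\|\data\|_s^2 .
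$$
\end{TheoB}

See Theorem \ref{theo:main}. Nothing is assumed on the eigenvalues of the Gramian, and the number $m$ of data does not enter the constants.

The exponent cannot be improved, even if smoothness is dropped and orthonormality is weakened. For $M\ge1$ let $\Delta_M(\data,R)$ be the infimum of $\E[S_\Gamma(\Phi);\data]-\E_\kappa(\data)$ over all families $\Phi$ of at most $\kappa$ functions supported in $B_R$ whose orbit is a frame of $S_\Gamma(\Phi)$ with bounds $1/M$ and $M$. The case $M=1$ is that of the Parseval frames used in \cite{ACHM07,BCHM20}.

\begin{TheoC}
For all $\kappa$, $M$ and $s$ there is $c>0$ such that, for large $R$,
$$
\sup_{\|\data\|_s\le1}\Delta_M(\data,R)\ge cR^{-\min(s,\beta)} .
$$
There is also a single compactly supported data set with $\Delta_M(\data,R)\ge cR^{-\beta}$ for all large $R$.
\end{TheoC}

See Theorem \ref{theo:lower}. For each compactly supported data set the loss is also $O(1/R)$, without logarithm (Proposition \ref{prop:oneoverR}), so for such data the worst order is exactly $1/R$ when $\beta=1$. We do not know whether the logarithm can be removed from Theorem B.

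Theorem B does not follow by truncating the optimal generators, since a jump in frequency leaves a tail of order $1/R$. Instead, at each frequency we move a random subspace towards the optimal one by subspace iteration, and we stop as soon as it starts to vary too fast with the frequency. Stopping at time $t$ costs about $1/t$. A convexity identity shows that, on average, the probability of having to stop at time $t$ is about $t/R^2$. Each dyadic range of times therefore contributes about $R^{-2}$, whatever the structure of the crossings.

Several ingredients are borrowed. Subspace iteration with a Gaussian start is standard in numerical linear algebra \cite{HMT11}. Controlling a singular set by averaging over a parameter is the device used in \cite{HKL86}. The convexity identity is the one for the Duhamel two-point function \cite{DLS78}. Lemma \ref{lem:sos} adapts an argument of Dritschel \cite{Dri04}.

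Section \ref{Sec:prelim} fixes the notation and expresses the error in terms of fibers. Section \ref{Sec:trunc} contains the proof of Theorem A. In Section \ref{Sec:slow} we construct almost optimal subspaces that vary slowly with the frequency. Theorems B and C are proved in Section \ref{Sec:approx}.

\section{Preliminaries}\label{Sec:prelim}

We put $k=\kappa|G|$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\Gamma$, $\kappa$ and the fixed parameters of the statement at hand. Let $\Omega$ be a bounded fundamental domain of the dual lattice $\Lambda^\bot$, with Lebesgue measure normalized so that $|\Omega|=1$.

\subsection{Fundamental operators}

Fix a bounded open polyhedron $D$ whose images $\gamma D$ are disjoint and cover $\R^d$ up to a null set, and let $\hh=L^2(D)$. The map $f\mapsto(\pi(\gamma)^{-1}f|_D)_{\gamma}$ identifies $L^2(\R^d)$ with $\ell_2(\Gamma,\hh)$, and $\pi$ with left translation. Put $|\gamma|=|\tau_\gamma|$. This length is symmetric and subadditive, and $|x|=|\gamma|+O(1)$ on $\gamma D$.

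Let $\fa,\fb$ be Hilbert spaces, with $\fa$ of finite dimension. An operator $A:\ell_2(\Gamma,\fa)\to\ell_2(\Gamma,\fb)$ commuting with translations has the form
$$
(Ac)(\gamma)=\sum_{\gamma'\in\Gamma}A(\gamma'^{-1}\gamma)c(\gamma'),\qquad A(\gamma):\fa\to\fb .
$$
All operators between such spaces will be of this type. We say that $A$ is \emph{$R$-local} if $A(\gamma)=0$ for $|\gamma|>R$, and we set
$$
\|A\|_2^2=\sum_{\gamma}\|A(\gamma)\|_\HS^2,\qquad \tail_R(A)=\sum_{|\gamma|>R}\|A(\gamma)\|_\HS^2 .
$$
A family $\Phi$ corresponds to its synthesis operator, for which $\fa=\C^\kappa$, $\fb=\hh$ and $A(\gamma)e_i=\varphi_i(\gamma)$. The family is orthonormal exactly when $A$ is an isometry.

The fiberization map
$$
\mathcal T[c](\omega)=\Big(\sum_{\gamma:\,g_\gamma=g}c(\gamma)e^{-2\pi i\omega\cdot\tau_\gamma}\Big)_{g\in G}
$$
is unitary from $\ell_2(\Gamma,\fa)$ onto $L^2(\Omega,\ell_2(G,\fa))$. It turns $A$ into multiplication by the \emph{symbol}
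$$
\wh A(\omega)_{g,h}=\sum_{\gamma:\,g_\gamma=h^{-1}g}A(\gamma)e^{-2\pi i\omega\cdot h\tau_\gamma},\qquad g,h\in G,\ \omega\in\R^d .
$$
For a synthesis operator this is the pre-Gramian. By Parseval's identity,
\begin{equation}\label{eq:parseval}
(2\pi)^{2j}\sum_\gamma|\gamma|^{2j}\|A(\gamma)\|_\HS^2=\frac1{|G|}\int_\Omega\|\nabla^j\wh A\|_\HS^2\,d\omega,\qquad j\ge0 .
\end{equation}

The group $\Gamma^*=\Lambda^\bot\rtimes G$ acts on frequencies by $\theta\omega=g\omega+\xi$, where $\theta=(\xi,g)$. Define a unitary operator on $\ell_2(G,\fa)$ by
$$
(\sigma(\theta)v)(h)=e^{-2\pi i\xi\cdot\tau_h}v(g^{-1}h),
$$
where $\tau_h$ is the translation part of any element of $\Gamma$ above $h$. Then $\sigma(\theta)\sigma(\theta')$ is a scalar multiple of $\sigma(\theta\theta')$. A field of operators $Y(\omega)$ is \emph{covariant} if
$$
Y(\theta\omega)=\sigma(\theta)Y(\omega)\sigma(\theta)^{-1},\qquad\theta\in\Gamma^* .
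$$
Symbols are covariant. Conversely, multiplication by a bounded measurable covariant field commutes with translations, because
$$
\mathcal T[\pi(\gamma)c](\omega)=e^{-2\pi i\omega\cdot\tau_\gamma}\sigma(0,g_\gamma)\mathcal T[c](g_\gamma^{-1}\omega).
$$
So every such field is a symbol. Covariance is preserved by products, adjoints, functional calculus and convolution with radial functions. A linear map $\fa\to\fb$, applied coordinatewise, is a constant covariant field.

If $\phi\in C_c^\infty(\R^d)$ is radial, the kernel $\phi(\tau_\gamma)A(\gamma)$ has symbol $\wh A*\wh\phi$, so its operator norm is at most $\|\wh\phi\|_1\|A\|$. Fix a radial $\psi\in C^\infty_c(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and let $A_R$ have kernel $\psi(\tau_\gamma/R)A(\gamma)$. Then $A_R$ is $2R$-local, and
\begin{equation}\label{eq:bernstein}
\|A_R\|\le\|\wh\psi\|_1\|A\|,\qquad\|\nabla\wh{A_R}(\omega)\|\lesssim R\|A\|,\qquad\|A-A_R\|_2^2\le\tail_R(A).
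\end{equation}

\subsection{The error on the fibers}

Let $F$ be the synthesis operator of the data and $H=\wh F\wh F^*$. Let $\lambda_1(\omega)\ge\lambda_2(\omega)\ge\dots$ be the eigenvalues of $H(\omega)$, and $\Theta=\lambda_1+\dots+\lambda_k$. For an orthogonal projection $Q$ of rank at most $k$ define
$$
\ell(\omega,Q)=\Theta(\omega)-\tr(H(\omega)Q).
$$
Let $P$ project onto the span of $k$ leading eigenvectors of $H(\omega)$. Let $\mu\in[\lambda_{k+1},\lambda_k]$ and $W=|H(\omega)-\mu|^{1/2}$. Since $W$ commutes with $P$ and $H(\omega)-\mu=W^2(2P-I)$, we have
\begin{equation}\label{eq:loss}
\ell(\omega,Q)=\|W(P-Q)\|_\HS^2+\mu\,(k-\rank Q)\ge0 .
\end{equation}

\begin{lem}\label{lem:error}
Let $\Phi$ have $\kappa$ elements and synthesis operator $A$, and let $Q(\omega)$ project onto the range of $\wh A(\omega)$. Then
$$
\E[S_\Gamma(\Phi);\data]-\E_\kappa(\data)=\frac1{|G|}\int_\Omega\ell(\omega,Q(\omega))\,d\omega .
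$$
The orbit of $\Phi$ is a frame of its span with bounds $1/M,M$ if and only if the nonzero spectrum of $\wh A(\omega)^*\wh A(\omega)$ lies in $[1/M,M]$ for a.e.\ $\omega$.
\end{lem}

\begin{proof}
The space $S_\Gamma(\Phi)$ is generated under $\Lambda$ by $k$ functions whose fibers are, up to unimodular factors, the columns of $\wh A$. The theory of range functions \cite{Bow00} gives the frame criterion, and shows that the projection onto $S_\Gamma(\Phi)$ acts on the fibers as $Q(\omega)$. By \eqref{eq:parseval},
$$
|G|\,\E[S_\Gamma(\Phi);\data]=\int_\Omega(\tr H-\Theta)\,d\omega+\int_\Omega\ell(\omega,Q(\omega))\,d\omega .
$$
It remains to see that the last integral can vanish. As in \cite{BCHM20}, choose $k$ leading orthonormal eigenvectors of $H$ measurably on a fundamental domain of $\Gamma^*$. Extend the matrix with these columns by covariance. The result is the symbol of a family for which $\ell=0$ a.e.
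\end{proof}

\subsection{Singular frequencies}

Let $\Sigma$ be the set of points fixed by some $\theta\ne1$ in $\Gamma^*$. It is a locally finite union of affine subspaces of codimension at least $\beta$. Put $\delta(\omega)=\min(1,\dist(\omega,\Sigma))$, with $\delta=1$ if $\Sigma$ is empty. Then
\begin{equation}\label{eq:displacement}
|\theta\omega-\omega|\gtrsim\delta(\omega),\qquad\theta\ne1 .
\end{equation}
Indeed, by invariance we may take $\omega\in\ol\Omega$, and then only finitely many $\theta$ move $\omega$ by less than $1$. For each of them the displacement is either bounded below or comparable to the distance from the fixed set of $\theta$.

\subsection{Examples}

All lattices have $\beta=2$. Among the seventeen plane groups, $\beta=2$ for $p1,p2,p3,p4,p6$, and $\beta=1$ for the other twelve. A glide reflection in $\Gamma$ is enough to give $\beta=1$. The group $\Z^d\rtimes\{\pm I\}$ has $\beta=1$ for $d=1$ and $\beta=2$ for $d\ge2$.

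\section{Compactly supported orthonormal generators}\label{Sec:trunc}

Truncating an isometry destroys the relation $U^*U=I$. We restore it by writing the defect as a square, and placing its square root in unused directions of the infinite dimensional space $\hh$.

\begin{lem}\label{lem:sos}
Let $r\ge1$, and let $Z$ be an $r$-local self-adjoint operator on $\ell_2(\Gamma,\C^\kappa)$ with $0<c_0\le Z\le C_0$. Then $Z=B^*B$ for a $Cr$-local operator $B$ into $\ell_2(\Gamma,\fb)$, where $\fb$ has finite dimension and $C$ depends only on $\Gamma,c_0,C_0$.
\end{lem}

\begin{proof}
Take a real radial $\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$, and let $v=\chi*\chi$. Since $v(0)=1$, the radial functions $\phi_j(x)=\psi(x)(v(x/j)^{-1}-1)$ tend to $0$ in $C_c^\infty$ as $j\to\infty$. Fix $j$ with $C_0\|\wh{\phi_j}\|_1\le c_0$. Let $Z'$ have kernel $Z(\gamma)/v(\tau_\gamma/jr)$ for $|\gamma|\le r$, and $0$ otherwise. The kernel of $Z'-Z$ is $\phi_j(\tau_\gamma/r)Z(\gamma)$, so $\|Z'-Z\|\le c_0$ and $Z'\ge0$.

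For $z\in\R^d$ let $\chi_z$ be multiplication by $(jr)^{-d/2}\chi((\tau_\gamma-z)/jr)$ on $\ell_2(\Gamma,\C^\kappa)$. Comparing kernels gives $\int\chi_zZ'\chi_z\,dz=Z$. Hence $Z=B^*B$, where
$$
B:\ell_2(\Gamma,\C^\kappa)\to L^2(\R^d,\ell_2(\Gamma,\C^\kappa)),\qquad(Bc)(z)=Z'^{1/2}\chi_zc .
$$
Let $\Gamma$ act on the target by $(\gamma\zeta)(z)=\pi(\gamma)\zeta(\gamma^{-1}z)$. Then $B$ commutes with $\Gamma$, because $\pi(\gamma)\chi_z\pi(\gamma)^{-1}=\chi_{\gamma z}$. Decomposing the variable $z$ along the sets $\gamma D$ identifies the target with $\ell_2(\Gamma,\fb)$, where $\fb=L^2(D,\ell_2(\Gamma,\C^\kappa))$.

If $c$ is supported at the identity, then $Bc$ vanishes for $|z|>jr$. So $B$ is $Cr$-local. Finally, replace $\fb$ by the span of the finitely many vectors $B(\gamma)e_i$.
\end{proof}

\begin{theo}\label{theo:trunc}
Let $U:\ell_2(\Gamma,\C^\kappa)\to\ell_2(\Gamma,\hh)$ be an isometry and $R\ge1$. There is a $CR$-local isometry $U'$ with
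$$
\|U-U'\|_2^2\le C\tail_R(U),\qquad C=C(\Gamma).
$$
Moreover, $U'$ is a limit in $\|\cdot\|_2$ of $CR$-local isometries whose generators are smooth.
\end{theo}

\begin{proof}
In this proof the constants depend only on $\Gamma$. Let $A=U_R$ and $Y=A^*A$, and fix an integer $j\ge\|\wh\psi\|_1^2$. By \eqref{eq:bernstein}, $0\le Y\le j$. Since $Y-I=A^*(A-U)+(A-U)^*U$, we have
$$
\|Y-I\|_2\lesssim\|A-U\|_2\le\tail_R(U)^{1/2}.
$$
Let $p(y)=\big(1+\frac{1-y}{2j}\big)^j$. On $[0,j]$,
$$
1-yp(y)^2\ge1-ye^{1-y}\gtrsim(1-y)^2 .
$$
The left side has a double zero at $y=1$. So it equals $(1-y)^2q(y)$, for a polynomial $q$ that is strictly positive on $[0,j]$.

Put $A'=Ap(Y)$. This operator is $CR$-local, and $\|A'-A\|_2\lesssim\|Y-I\|_2$ because $p(1)=1$. By Lemma \ref{lem:sos}, $q(Y)=B^*B$ with $B$ a $CR$-local operator into $\ell_2(\Gamma,\fb)$. Thus
$$
I-A'^*A'=(I-Y)B^*B(I-Y).
$$
The vectors $A'(\gamma)e_i$ span a finite dimensional subspace of $\hh$. Let $J$ be an isometry of $\fb$ into its orthogonal complement. Then
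$$
U'=A'+JB(I-Y)
$$
is a $CR$-local isometry, and $\|U'-A'\|_2\lesssim\|Y-I\|_2$. This proves the estimate.

The vectors $U'(\gamma)e_i$ span a finite dimensional space $\hh'\subset\hh$. Approximating an orthonormal basis of $\hh'$ and applying the Gram--Schmidt process, we get isometries $J':\hh'\to C_c^\infty(D)$ arbitrarily close to the inclusion. The isometries $J'U'$ have smooth generators.
\end{proof}

Theorem A follows, since $|x|=|\gamma|+O(1)$ on $\gamma D$.

\section{Slowly varying almost optimal subspaces}\label{Sec:slow}

In this section $L$ is a large parameter, and
$$
n=\lceil\log L\rceil,\qquad w(\omega)=\min\big(1,(L\delta(\omega))^{-2}\big).
$$
Note that $w\ge L^{-2}$, and that $w(\omega+y)\le4w(\omega)$ for $|y|\le1/L$. We write $A\lessapprox B$ if $A\le n^aB$ for a constant $a$. Let $\hh_0\subset\hh$ have dimension $\lceil L^{3d+4}\rceil$. We identify $\ell_2(G,\C^\kappa)$ with $\C^k$, and $\ell_2(G,\hh_0)$ with $\C^N$. Thus $\log N\lesssim n$, and no constant below depends on $N$.

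\begin{theo}\label{theo:slow}
Let $0<b\le2$. Let $H$ be a smooth covariant field of positive semidefinite operators on $\C^N$ such that
\begin{equation}\label{eq:hyp}
\|H(\omega)\|\le C_0L^d,\qquad\int_\Omega\|\nabla^2H\|\le C_0L^{2-b},\qquad\int_\Omega w\tr H\le C_0\,nL^{-b}.
\end{equation}
If $L$ is large, there is an isometry $U:\ell_2(\Gamma,\C^\kappa)\to\ell_2(\Gamma,\hh_0)$ with
$$
\int_\Omega\ell\big(\omega,\wh U(\omega)\wh U(\omega)^*\big)\,d\omega\le n^aL^{-b},\qquad\tail_{n^aL}(U)\le L^{-2d-4}.
$$
The constant $a$ and the threshold for $L$ depend only on $\Gamma,\kappa,C_0$.
\end{theo}

\subsection{A random starting point}

For a lattice, the iteration could start from one constant Gaussian matrix. In general the starting point has to be covariant, so it cannot be generic on $\Sigma$.

\begin{lem}\label{lem:field}
For every large constant $K$, and $L$ large, there is a covariant random field $X(\omega):\C^k\to\C^N$ with the following properties.
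\begin{itemize}
\item[1.] Let $\delta(\omega)\ge2K/L$ and $|y|\le1/L$. The pairs of corresponding entries of $X(\omega)$ and $X(\omega+y)$ are independent and identically distributed. Each is a complex Gaussian pair with standard marginals and real correlation $\varrho$, where $1-\varrho\lesssim w(\omega)$.
\item[2.] On an event $\mathcal G$ of probability at least $1/2$, we have $\|N^{-1}X^*X-I\|\le C/L$ everywhere, and $N^{-1/2}X$ has Lipschitz constant at most $CL/K$. Here $C$ does not depend on $K$.
\end{itemize}
\end{lem}

\begin{proof}
Take a Whitney cover of $\ol\Omega\cap\{\delta\ge K/2L\}$ by $O(L^d)$ balls $B(\omega_\nu,c_1\delta(\omega_\nu))$ centered in this set, whose doubles have bounded overlap. The $\Gamma^*$-images of all the doubles also have bounded overlap. By \eqref{eq:displacement}, if $c_1$ is small, distinct images of the $\nu$-th double are at distance at least $c_1\delta(\omega_\nu)$.

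Take Lipschitz bumps that equal $1$ on the balls and are supported in the doubles, together with their $\Gamma^*$-images. Add a function of $\delta$ that decreases linearly from $1$ at $K/2L$ to $0$ at $K/L$. Divide all these functions by the square root of the sum of their squares. We obtain functions $\chi_{\nu,\theta}=\chi_\nu\circ\theta^{-1}$ and an invariant function $\chi_0$ such that
$$
\chi_0^2+\sum_{\nu,\theta}\chi_{\nu,\theta}^2=1,\qquad|\nabla\chi_0|+\sum_{\nu,\theta}|\nabla\chi_{\nu,\theta}|\le\frac{C}{\max(\delta,K/L)},
$$
and $\chi_0=0$ where $\delta\ge K/L$.

Let $J:\C^k\to\C^N$ be induced by an isometry $\C^\kappa\to\hh_0$. Let $Z_\nu$ be independent $N\times k$ matrices with independent standard complex Gaussian entries. Define the covariant field
$$
X=\sqrt N\chi_0J+\sum_{\nu,\theta}\chi_{\nu,\theta}\,\sigma(\theta)Z_\nu\sigma(\theta)^{-1}.
$$

In the situation of 1, $\chi_0$ vanishes at both points. If $K$ is large, for each $\nu$ at most one $\theta$ contributes to the two points. Hence $X(\omega)=\sum\alpha_\nu Z'_\nu$ and $X(\omega+y)=\sum\alpha_\nu'Z_\nu'$, where the $Z_\nu'$ are independent standard Gaussian matrices, and $\alpha,\alpha'$ are real unit vectors with $|\alpha-\alpha'|\lesssim(L\delta(\omega))^{-1}$. This gives 1, since $1-\varrho=|\alpha-\alpha'|^2/2$.

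For 2, it suffices to work on $\ol\Omega$. There only $O(L^d)$ of the matrices $J$ and $N^{-1/2}\sigma(\theta)Z_\nu\sigma(\theta)^{-1}$ occur. Each such $Y$ satisfies $\EE\|Y^*Y-I\|^2\lesssim1/N$. Two different ones $Y,Y'$ that occur at the same point are independent, and $\EE\|Y^*Y'\|^2\lesssim1/N$. Since $N\ge L^{3d+4}$, Chebyshev's inequality shows that all these norms are at most $1/L$ with probability at least $1/2$. Now 2 follows from the bounded overlap and the gradient bound.
\end{proof}

\subsection{Subspace iteration}

For $u\in\R$ put $t=e^u$, and let $Q(\omega,u)$ be the orthogonal projection onto the range of $e^{tH(\omega)}X(\omega)$. It is covariant. It has rank $k$ almost surely at each point, and at all points on $\mathcal G$.

We study $Q$ in the exterior power $\bigwedge^k\C^N$. Let $\bH$ be the self-adjoint operator defined by $e^{t\bH}=\bigwedge^ke^{tH}$. It depends linearly on $H$, its norm is at most $k\|H\|$, and its largest eigenvalue is $\Theta$. Let $x(\omega)$ be the exterior product of the columns of $X(\omega)$. The range of $Q(\omega,u)$ is then represented by $e^{t\bH}x$.

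If nonzero decomposable vectors $z,z'$ represent projections $Q,Q'$, then
\begin{equation}\label{eq:plucker}
\tr(HQ)=\frac{\langle\bH z,z\rangle}{|z|^2},\qquad\|Q-Q'\|_\HS^2\le2k\min\Big(1,\frac{|z-z'|^2}{|z|^2}\Big).
\end{equation}
For the inequality, let $\phi_1,\dots,\phi_k$ be the principal angles. The left side is $2\sum\sin^2\phi_j$, and each $\sin^2\phi_j$ is at most $1-\prod\cos^2\phi_i=\dist(z,\C z')^2/|z|^2$.

The next lemma is the source of the exponent $2$. It uses no information on the eigenvalues. Let
$$
\bT_u=e^{t\bH}/\|e^{t\bH}\|_\HS .
$$

\begin{lem}\label{lem:gibbs}
For all $u\in\R$ and $y\in\R^d$,
$$
\int_\Omega\|\bT_u(\omega+y)-\bT_u(\omega)\|_\HS^2\,d\omega\lesssim e^u|y|^2\int_\Omega\|\nabla^2H\|\,d\omega .
$$
\end{lem}

\begin{proof}
Let $\Psi=\frac1{2t}\log\tr e^{2t\bH}$ and $\bS=\bH-\Psi I$, so that $\bT_u=e^{t\bS}$ and $\tr e^{2t\bS}=1$. Let $\partial$ be the derivative in a unit direction. At a given point diagonalize $\bS$, with eigenvalues $\mu_i$. Differentiating $\tr e^{2t\bS}=1$ twice gives
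$$
\sum_{i,j}|(\partial\bS)_{ij}|^2\,\frac{e^{2t\mu_i}-e^{2t\mu_j}}{\mu_i-\mu_j}=\partial^2\Psi-\tr(e^{2t\bS}\partial^2\bH)\le\partial^2\Psi+k\|\partial^2H\| .
$$
Here a quotient with $\mu_i=\mu_j$ means the derivative. The logarithmic mean is at most the arithmetic mean, so
$$
\Big(\frac{e^{t\mu_i}-e^{t\mu_j}}{\mu_i-\mu_j}\Big)^2\le\frac t2\,\frac{e^{2t\mu_i}-e^{2t\mu_j}}{\mu_i-\mu_j}.
$$
The left side is the coefficient of $|(\partial\bS)_{ij}|^2$ in $\|\partial\bT_u\|_\HS^2$. Therefore
$$
\|\partial\bT_u\|_\HS^2\le\frac t2\big(\partial^2\Psi+k\|\partial^2H\|\big).
$$
Since $\Psi$ is smooth and periodic, $\int_\Omega\partial^2\Psi=0$. The lemma follows by taking the direction of $y$ and integrating along segments.
\end{proof}

We use two facts on Gaussian variables. First, if $Z$ is a standard complex Gaussian $k\times k$ matrix, then $|\det Z|^2$ is a product of independent Gamma variables of parameters $1,\dots,k$. Hence
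\begin{equation}\label{eq:det}
\EE|\det Z|^2=k!,\qquad\EE|\det Z|^{-2q}\lesssim\frac1{1-q}\quad(0<q<1).
\end{equation}
Second, a polynomial of degree $k$ in Gaussian variables has $L^p$ norm at most $(p-1)^{k/2}$ times its $L^2$ norm, for $p\ge2$; see \cite[Theorem 5.10]{Jan97}. By Minkowski's inequality this also holds for polynomials with values in a Hilbert space.

\begin{lem}\label{lem:flow}
There is a constant $C_1$ such that the following holds for every $\omega$.
\begin{itemize}
\item[1.] Let $\mathcal B_\omega$ be the event that
$$
e^u\ell(\omega,Q(\omega,u))+\|\partial_uQ(\omega,u)\|_\HS>C_1n\quad\text{for some }u\in\R .
$$
Then $\PP(\mathcal B_\omega)\lesssim w(\omega)$.
\item[2.] For $u\in\R$ and $|y|\le1/L$,
$$
\EE\|Q(\omega+y,u)-Q(\omega,u)\|_\HS^2\lessapprox\|\bT_u(\omega+y)-\bT_u(\omega)\|_\HS^2+w(\omega).
$$
\end{itemize}
\end{lem}

\begin{proof}
If $\delta(\omega)<2K/L$ then $w(\omega)\gtrsim1$, and both claims are trivial. Otherwise $X(\omega)$ is standard Gaussian. Use an eigenbasis of $H(\omega)$. Then $\bH(\omega)$ is diagonal, and the coordinates $x_S$ of $x=x(\omega)$ are the $k\times k$ minors of a standard Gaussian matrix.

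1. Let $x_{\rm top}$ be the coordinate corresponding to $k$ leading eigenvectors. Put $\mathbf A=t(\Theta-\bH)\ge0$ and $z=e^{-\mathbf A}x$, so that $|z|\ge|x_{\rm top}|$. Split the spectrum of $\mathbf A$ at the level $h=1+\log(|x|/|x_{\rm top}|)$. This gives
$$
\frac{|\mathbf Az|}{|z|}\le h+he^{-h}\frac{|x|}{|x_{\rm top}|}\le2h .
$$
Since $\partial_uz=-\mathbf Az$, \eqref{eq:plucker} shows that $t\,\ell(\omega,Q)$ and $\|\partial_uQ\|_\HS$ are $O(h)$, for all $u$. By \eqref{eq:det}, $\EE|x|^2\le N^k$ and $\EE|x_{\rm top}|^{-1}\lesssim1$. So, outside an event of probability $O(L^{-2})$, we have $|x|\le N^{k/2}L$ and $|x_{\rm top}|\ge L^{-2}$. In that case $h\lesssim n$.

2. Write $\bT=\bT_u(\omega)$, $\bT'=\bT_u(\omega+y)$ and $x'=x(\omega+y)$. Put $z=\bT x$ and $z'=\bT'x'$, and let $\vartheta^2=\|\bT-\bT'\|_\HS^2+w(\omega)$. Expanding the minors and using Lemma \ref{lem:field}, we find
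$$
\EE\,xx^*=\EE\,x'x'^*=k!\,I,\qquad\EE\,xx'^*=k!\,\varrho^kI .
$$
Since $z-z'=(\bT-\bT')x+\bT'(x-x')$ and $\|\bT'\|_\HS=1$, it follows that $\EE|z-z'|^2\lesssim\vartheta^2$. Hence the $L^{2n}$ norm of $z-z'$ is $O(n^{k/2}\vartheta)$.

Next, $|z|^2$ is a convex combination of the numbers $|x_S|^2$. With $q=1-1/n$, Jensen's inequality and \eqref{eq:det} give $\EE|z|^{-2q}\lesssim n$. By \eqref{eq:plucker} and H\"older's inequality with exponents $n$ and $1/q$,
$$
\EE\|Q(\omega+y,u)-Q(\omega,u)\|_\HS^2\lesssim\EE\Big(\frac{|z-z'|}{|z|}\Big)^{2q^2}\lesssim n^{k+1}\vartheta^{2q^2}.
$$
Finally, $\vartheta\ge1/L$ and $2-2q^2\le4/n$, so $\vartheta^{2q^2}\le e^4\vartheta^2$.
\end{proof}

\subsection{Averaging projections}

An average of nearby projections can be rounded to a projection, and the error grows only by a constant factor.

\begin{lem}\label{lem:round}
Let $\ol Q=\int Q_\zeta\,d\rho(\zeta)$ be an average of projections of rank $k$, and suppose that
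$$
v:=\tr(\ol Q-\ol Q^2)=\int\|Q_\zeta-\ol Q\|_\HS^2\,d\rho(\zeta)\le\frac15 .
$$
Then the spectrum of $\ol Q$ avoids $[0.3,0.7]$. The projection $\wt Q=\mathbf 1_{(1/2,1]}(\ol Q)$ has rank $k$, satisfies $\|\wt Q-\ol Q\|\le2v$, and for every $\omega$
$$
\ell(\omega,\wt Q)\le49\int\ell(\omega,Q_\zeta)\,d\rho(\zeta).
$$
\end{lem}

\begin{proof}
The eigenvalues $\mu_j$ of $\ol Q$ satisfy $\mu_j(1-\mu_j)\le1/5$ and $\sum_j\min(\mu_j,1-\mu_j)\le2v<1$. Since $\tr\ol Q=k$, this gives the first assertions.

Take $P$ and $W$ as in \eqref{eq:loss}. We have $\wt Q-\ol Q=(\ol Q-\ol Q^2)\phi(\ol Q)$ for a function $\phi$ with $|\phi|\le2$, and
$$
\ol Q-\ol Q^2=(\ol Q-P)+P(P-\ol Q)+(P-\ol Q)\ol Q .
$$
As $W$ commutes with $P$, it follows that $\|W(P-\wt Q)\|_\HS\le7\|W(P-\ol Q)\|_\HS$. We conclude by convexity and \eqref{eq:loss}.
\end{proof}

\subsection*{Proof of Theorem \ref{theo:slow}}

Let $\rho_0$ denote the normalized bump $c\exp(-1/(1-|x|^2))$ on the unit ball of $\R^d$ or of $\R$. Its derivatives of order $j$ are bounded by $C^{1+j}j^{2j}$. Let $\eta=c_2/n$ with $c_2$ small. Let $\rho(y,r)$ be the product of two such probability densities, rescaled to $|y|\le1/L$ and $|r|\le\eta$. On the event $\mathcal G$ define
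$$
\ol Q(\omega,u)=\iint\rho(y,r)\,Q(\omega+y,u+r)\,dy\,dr,\qquad v(\omega,u)=\tr(\ol Q-\ol Q^2).
$$
Where $v\le1/5$, let $\wt Q(\omega,u)$ be the projection of Lemma \ref{lem:round}. The fields $\ol Q$ and $\wt Q$ are covariant, and $v$ is invariant. All probabilities and expectations below are restricted to $\mathcal G$.

\smallskip\noindent
\emph{Step 1: the probability of fast variation.} A variance is at most the mean square distance to any fixed element. Comparing with $Q(\omega,u)$, we get
\begin{align*}
v(\omega,u)\le{}&2\iint\rho\,\|Q(\omega+y,u+r)-Q(\omega,u+r)\|_\HS^2\\
&+2\sup_{|r|\le\eta}\|Q(\omega,u+r)-Q(\omega,u)\|_\HS^2 .
\end{align*}
Outside $\mathcal B_\omega$ the last term is at most $2(C_1c_2)^2\le1/40$. By Markov's inequality and Lemma \ref{lem:flow},
\begin{equation}\label{eq:prob}
\PP\big(v(\omega,u)\ge\tfrac1{20}\big)\lessapprox w(\omega)+\osc(\omega,u),
\end{equation}
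where $\osc(\omega,u)=\iint\rho\,\|\bT_{u+r}(\omega+y)-\bT_{u+r}(\omega)\|_\HS^2$. Lemma \ref{lem:gibbs} and \eqref{eq:hyp} give
\begin{equation}\label{eq:osc}
\int_\Omega\osc(\omega,u)\,d\omega\lesssim e^uL^{-b}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the stopping time.} Let $u_0=-(d+1)n$ and $u_1=2n$. For $u\le u_0+1$ we have $e^{tH}=I+O(1/L)$. By Lemma \ref{lem:field}, for such $u$ and $|y|\le1/L$, the projection $Q(\omega+y,u)$ is within $C/K+O(1/L)$ of the projection onto the range of $X(\omega)$.

We now fix $K$ so large that, for large $L$, the following holds at every $\omega$: we have $v(\omega,u_0)<1/20$, and the singular values of
\begin{equation}\label{eq:initial}
Y(\omega)=\wt Q(\omega,u_0)\iint\rho(y,r)\,N^{-1/2}X(\omega+y)\,dy\,dr
\end{equation}
lie in $[1/2,2]$.

Since $v=k-\|\ol Q\|_\HS^2$, we have $|\nabla_\omega v|\lesssim L$ and $|\partial_uv|\lesssim1/\eta$. Choose $c_3\in(0,1)$ so that $v$ changes by at most $1/20$ when $\omega$ moves by at most $c_3/L$ and $u$ by at most $c_3\eta$. Define
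$$
u_*(\omega)=\max\{u\in[u_0,u_1]:v(\omega,\cdot)\le\tfrac1{10}\text{ on }[u_0,u]\}.
$$
Let $\bar u$ be the convolution of $u_*$ with $\rho_0$ rescaled to radius $c_3/L$. It is a smooth invariant function with values in $[u_0,u_1]$.

Within distance $c_3/L$ of $\omega$ there is a point where $u_*\ge\bar u(\omega)$. Hence
\begin{equation}\label{eq:safe}
v(\omega,u)<\tfrac15\qquad\text{for }u_0\le u\le\bar u(\omega).
\end{equation}
There is also a point $\omega'$ within that distance where $u_*(\omega')\le\bar u(\omega)$. If $\bar u(\omega)<u_1$, then $v(\omega',u_*(\omega'))=1/10$, and so $v(\omega,\cdot)\ge1/20$ on $[u_*(\omega'),u_*(\omega')+c_3\eta]$. Therefore every nonincreasing function $\phi\ge0$ satisfies
\begin{equation}\label{eq:stop}
\phi(\bar u(\omega))\le\phi(u_1)+\frac1{c_3\eta}\int_{u_0}^{u_1+1}\phi(u-1)\,\mathbf 1_{\{v(\omega,u)\ge1/20\}}\,du .
\end{equation}
By \eqref{eq:safe} we may define $Q^\sharp(\omega)=\wt Q(\omega,\bar u(\omega))$.

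\smallskip\noindent
\emph{Step 3: the error of $Q^\sharp$.} For any projection $Q$ of rank $k$, take the second difference of $\ell(\cdot,Q)$ at the points $\omega,\omega+y,\omega+2y$. Discarding $\ell(\omega+2y,Q)\ge0$, we obtain
$$
\ell(\omega,Q)\le2\ell(\omega+y,Q)+e(\omega,y),
$$
where
\begin{align*}
e(\omega,y)={}&\Theta(\omega)-2\Theta(\omega+y)+\Theta(\omega+2y)\\
&+k\|H(\omega)-2H(\omega+y)+H(\omega+2y)\| .
\end{align*}
The terms in $\Theta$ have total integral zero, by periodicity. So $\int_\Omega e(\omega,y)\,d\omega\lesssim L^{-b}$ for $|y|\le1/L$, by \eqref{eq:hyp}.

Since $\ell\le\tr H$, the definition of $\mathcal B_{\omega}$ gives, for all $\omega'$ and $u$,
$$
\ell(\omega',Q(\omega',u))\le\mathbf 1_{\mathcal B_{\omega'}}\tr H(\omega')+\min\big(C_1ne^{-u},\tr H(\omega')\big).
$$
Put $h(\omega)=\iint\rho\,\tr H(\omega+y)$ and $\phi_\omega(u)=\min(C_1ne^{1-u},h(\omega))$. Lemma \ref{lem:round} and the last two bounds on $\ell$ yield
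$$
\ell(\omega,Q^\sharp(\omega))\le98\,\phi_\omega(\bar u(\omega))+49\iint\rho\,\big(2\cdot\mathbf 1_{\mathcal B_{\omega+y}}\tr H(\omega+y)+e(\omega,y)\big).
$$
By Lemma \ref{lem:flow} and \eqref{eq:hyp}, the second term has expected integral $\lessapprox L^{-b}$. For the first term, \eqref{eq:stop} and \eqref{eq:prob} give
$$
\EE\,\phi_\omega(\bar u(\omega))\lessapprox L^{-2}+\int_{u_0}^{u_1+1}\big(h(\omega)w(\omega)+e^{-u}\osc(\omega,u)\big)\,du .
$$
We have $\int_\Omega hw\le4\int_\Omega w\tr H\lessapprox L^{-b}$, and the range of $u$ has length $O(n)$. With \eqref{eq:osc}, the first term also has expected integral $\lessapprox L^{-b}$. As $\PP(\mathcal G)\ge1/2$, we can fix an outcome in $\mathcal G$ for which
\begin{equation}\label{eq:smallloss}
\int_\Omega\ell(\omega,Q^\sharp(\omega))\,d\omega\lessapprox L^{-b}.
\end{equation}

\smallskip\noindent
\emph{Step 4: an orthonormal basis.} For $0\le r\le1$ let
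$$
Q_r(\omega)=\wt Q\big(\omega,u_0+r(\bar u(\omega)-u_0)\big),
$$
which is well defined and smooth by \eqref{eq:safe}. Following Kato \cite{Kat50}, solve
$$
\partial_rW_r=\mathcal A_rW_r,\qquad W_0=I,\qquad\mathcal A_r=[\partial_rQ_r,Q_r].
$$
The solution is unitary and covariant, and $W_rQ_0W_r^*=Q_r$. With $Y$ as in \eqref{eq:initial}, set
$$
\wh U=W_1Y(Y^*Y)^{-1/2}.
$$
This is a covariant field of isometries with $\wh U\wh U^*=Q_1=Q^\sharp$. So \eqref{eq:smallloss} is the first estimate of the theorem.

To bound the tail, call a function $\Xi$ of $\omega$ and of one real variable \emph{tame} if, for some constant $a$ and all $\alpha,j$,
$$
\|\partial_\omega^\alpha\partial^j\Xi\|\le L^{|\alpha|}(n+|\alpha|+j)^{a(1+|\alpha|+j)} .
$$
The derivative bounds on $\rho_0$ show that $\ol Q$, $\bar u$ and the integral in \eqref{eq:initial} are tame. A derivative of order $j\ge1$ of a product, an inverse or a composition is a sum of at most $(Cj)^j$ terms, each with at most $2j+1$ factors. So tameness is preserved, with a larger $a$, by products, by inversion when the inverse is bounded, and by substitution of a tame function for the real variable. It is then also preserved by Cauchy integrals over a fixed contour that stays away from the spectrum. Hence $Q_r$, $\mathcal A_r$ and $Y(Y^*Y)^{-1/2}$ are tame.

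By Duhamel's formula, an $\omega$-derivative of $W_1$ of order $j$ is a sum of at most $j^j$ iterated integrals over subsets of a unit cube. Each integrand is a product of unitaries and of at most $j$ derivatives of $\mathcal A_r$, of total order $j$. Thus $W_1$ is tame, and so is $\wh U$. Now \eqref{eq:parseval} with $j=n$ gives
$$
\tail_R(U)\le\kappa\,d^n(2n)^{2a(n+1)}(L/R)^{2n}.
$$
For $R=n^{a'}L$, with $a'$ a large constant, this is at most $e^{-(2d+4)n}\le L^{-2d-4}$. \hfill\qed

\section{Approximation}\label{Sec:approx}

Let $\Delta(\data,R)$ be the infimum of $\E[S_\Gamma(\Phi);\data]-\E_\kappa(\data)$ over the orthonormal families $\Phi$ of $\kappa$ smooth functions supported in $B_R$. Clearly $\Delta_M\le\Delta$. The next theorem is equivalent to Theorem B.

\begin{theo}\label{theo:main}
For $s>0$ there are constants $C,a,R_0$, depending only on $\Gamma,\kappa,s$, such that for all $\data$ and $R\ge R_0$,
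$$
\Delta(\data,R)\le C(\log R)^aR^{-\min(s,\beta)}\|\data\|_s^2 .
$$
\end{theo}

\begin{proof}
We may assume that $s\le2$ and $\|\data\|_s=1$. Let $b=\min(s,\beta)$, let $L$ be large, and use the notation of Section \ref{Sec:slow}. The kernel of the data satisfies
\begin{equation}\label{eq:moment}
\sum_\gamma(1+|\gamma|)^{2s}\|F(\gamma)\|_\HS^2\lesssim1 .
\end{equation}

We first make two reductions, both of which preserve \eqref{eq:moment}. Setting $F(\gamma)=0$ for $|\gamma|>L$ changes the data by $O(L^{-s})$ in norm. This changes $\E[V;\data]$ by $O(L^{-s})$, uniformly in $V$, and hence does the same to $\E_\kappa(\data)$. So we may assume that $F$ is $L$-local. Then
$$
\|\wh F(\omega)\|\le\sum_\gamma\|F(\gamma)\|\lesssim L^{d/2}.
$$

Next, the positive operator $\sum_\gamma F(\gamma)F(\gamma)^*$ on $\hh$ has trace at most $1$. Let $\hh_0$ be spanned by $N_0=\lceil L^{3d+4}\rceil$ leading eigenvectors, and let $\Pi$ project onto $\hh_0$. Then $\|(I-\Pi)F(\gamma)\|\le N_0^{-1/2}$ for every $\gamma$, so
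$$
\|H-\Pi H\Pi\|\lesssim L^{d/2}L^dN_0^{-1/2}\le L^{-2}.
$$
Replacing $F$ by $\Pi F$ therefore changes $\ell(\omega,Q)$ by $O(L^{-2})$, uniformly in $Q$. By Lemma \ref{lem:error} we may assume that $H$ acts on $\ell_2(G,\hh_0)$.

We now check \eqref{eq:hyp}. The first bound has been noted. By \eqref{eq:parseval}, \eqref{eq:moment} and locality, the $L^2(\Omega)$ norm of $\|\nabla^j\wh F\|_\HS$ is $O(L^{(j-s)_+})$. Applying Leibniz's rule and the Cauchy--Schwarz inequality to $H=\wh F\wh F^*$ gives
$$
\int_\Omega\|\nabla^2H\|\lesssim L^{2-s}+L^{2(1-s)_+}\lesssim L^{2-b}.
$$

For the third bound, \eqref{eq:moment} shows that $\wh F$, multiplied by a fixed cutoff, is bounded in the Sobolev space of order $s$ with Hilbert--Schmidt values. Near $\Omega$, the set $\Sigma$ is contained in finitely many affine subspaces of codimension $\beta$. Define $p\in(2,\infty]$ by $1-2/p=b/\beta$. Since $s>b/2$, the Sobolev space of order $s$ on $\R^\beta$ embeds in $L^p(\R^\beta)$. Using this embedding and H\"older's inequality in the variables normal to each subspace, we get
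$$
\int_{\Omega\cap\{\delta\le r\}}\tr H\lesssim r^b,\qquad0<r\le1 .
$$
Summing over dyadic $r\in[1/L,1]$ gives $\int_\Omega w\tr H\lesssim nL^{-b}$.

Let $U$ be given by Theorem \ref{theo:slow}. By Theorem \ref{theo:trunc} there is an isometry $U'$, with smooth generators supported in $B_{Cn^aL}$, such that $\|U-U'\|_2\lesssim L^{-d-2}$. Since $\|H\|\lesssim L^d$, replacing $U$ by $U'$ changes the integral of $\ell$ by $O(L^{-2})$. By Lemma \ref{lem:error},
$$
\Delta(\data,Cn^aL)\lesssim n^aL^{-b}.
$$
It remains to take $L=cR/(\log R)^a$, with $c$ small.
\end{proof}

\begin{rem}
Compactly supported data are dense, and $\E[V;\data]$ is continuous in $\data$, uniformly in $V$. Hence $\Delta(\data,R)\to0$ for every $\data\subset L^2(\R^d)$.
\end{rem}

For a fixed compactly supported data set, the exponent $1$ holds without a logarithm.

\begin{prop}\label{prop:oneoverR}
If the data have compact support, then $\Delta(\data,R)=O(1/R)$, with a constant that depends on $\data$.
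\end{prop}

\begin{proof}
The vectors $F(\gamma)e_i$ lie in a finite dimensional subspace of $\hh$, which we take of dimension at least $\kappa$. So $H$ is a real analytic matrix function. We use two properties of globally subanalytic sets \cite{DM96}. Such a family of nonempty sets has a globally subanalytic selection. Also, a real globally subanalytic function is monotone on each of a uniformly bounded number of pieces of any segment in its domain.

On an open fundamental polyhedron of $\Gamma^*$, select in this way an isometry $\wh U(\omega)$ whose columns span a space of $k$ leading eigenvectors. Extend it by covariance, and by zero on the remaining null set. Its entries are bounded, and they have uniformly bounded variation on the segments in any bounded set. Hence
$$
\int_\Omega\|\wh U(\omega+y)-\wh U(\omega)\|_\HS^2\,d\omega=O(|y|).
$$
Since $\wh{U_R}$ is the convolution of $\wh U$ with $R^d\wh\psi(R\,\cdot)$, we get $\tail_{2R}(U)\le\|U-U_R\|_2^2=O(1/R)$. Now apply Theorem \ref{theo:trunc}, Lemma \ref{lem:error} and \eqref{eq:loss} with $P=\wh U\wh U^*$.
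\end{proof}

We turn to the lower bounds. The following statement contains Theorem C.

\begin{theo}\label{theo:lower}
Fix $\kappa$ and $M$. The following estimates hold for all large $R$, with constants $c>0$ that do not depend on $R$.
\begin{itemize}
\item[1.] For each $s>0$, $\sup_{\|\data\|_s\le1}\Delta_M(\data,R)\ge cR^{-s}$.
\item[2.] There are compactly supported data with $\Delta_M(\data,R)\ge cR^{-2}$.
\item[3.] If $\beta=1$, there are compactly supported data with $\Delta_M(\data,R)\ge cR^{-1}$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\Phi$ be admissible for $\Delta_M(\data,R)$, padded with zeros to have $\kappa$ elements. Let $A$ and $Q(\omega)$ be as in Lemma \ref{lem:error}. The operator $A$ is $CR$-local and $\|A\|^2\le M$, so $\|\nabla\wh A\|\lesssim R$ by \eqref{eq:bernstein}. By continuity, the nonzero spectrum of $\wh A\wh A^*$ lies in $[1/M,M]$ at every point. Writing $Q$ as a Cauchy integral around this interval, we get
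\begin{equation}\label{eq:lip}
\|\nabla Q(\omega)\|\lesssim R .
\end{equation}

To prove 1 and 2, let $J_1,J_2$ be constant fields induced by isometries $\C^\kappa\to\hh$ with orthogonal ranges. For a real $\Gamma^*$-invariant trigonometric polynomial $h$, take the $2\kappa$ compactly supported data with symbol $(hJ_1,2J_2)$. Then $H=h^2J_1J_1^*+4J_2J_2^*$. The function $q=k^{-1}\tr(J_2J_2^*Q)$ takes values in $[0,1]$, and $k^{-1}\tr(J_1J_1^*Q)\le1-q$. Therefore
$$
\ell(\omega,Q(\omega))\ge k\big[(h^2-4)_+\,q+(4-h^2)_+(1-q)\big].
$$
By \eqref{eq:lip}, there is $c_4>0$ such that $|q(\omega)-q(\omega+y)|\le1/2$ for $|y|\le c_4/R$. Suppose that $h(\omega)^2\ge4+\varepsilon$ and $h(\omega+y)^2\le4-\varepsilon$. Then the values of $\ell$ at these two points add up to at least $k\varepsilon/2$. So, for $|y|\le c_4/R$,
\begin{equation}\label{eq:cross}
\Delta_M(\data,R)\gtrsim\varepsilon\,\big|\{\omega\in\Omega:h(\omega)^2\ge4+\varepsilon,\ h(\omega+y)^2\le4-\varepsilon\}\big| .
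\end{equation}

Fix a real invariant trigonometric polynomial $h_0$ with $|h_0|\le1$ that vanishes at a point where its gradient is not zero. One is obtained by shifting and scaling any nonconstant one.

For 2, take $h=2+h_0$, and let $y$ have length $c_4/R$ and direction opposite to that gradient. With $\varepsilon$ a small multiple of $1/R$, the set in \eqref{eq:cross} contains a layer of measure $\gtrsim1/R$ along the zero set of $h_0$.

For 1, choose $\omega_0,y_0$ with $h_0(\omega_0)>0>h_0(\omega_0+y_0)$. Let $j=\lceil|y_0|R/c_4\rceil$, $y=y_0/j$ and $h(\omega)=2+j^{-s}h_0(j\omega)$. Then $\|\data\|_s\lesssim1$. With $\varepsilon$ a small multiple of $j^{-s}$, the set in \eqref{eq:cross} has measure $\gtrsim1$. Normalizing the data gives 1.

To prove 3, let $g\in G$ be a reflection and $\theta=(0,g)$. Choose $\omega_0$ on its mirror with stabilizer $\{1,\theta\}$. The involution $\sigma(\theta)$ permutes $G$ without fixed points. So its eigenspace for the eigenvalue $1$ has dimension $k/2$ in $\ell_2(G,\C^\kappa)$, and dimension $k$ in $\ell_2(G,\C^{2\kappa})$. Let $\Pi_+$ project onto the latter eigenspace, and let $J$ be induced by an isometry $\C^{2\kappa}\to\hh$.

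Multiply $J\Pi_+$ by a small radial bump that equals $1$ at $\omega_0$, and extend it by covariance. Truncating the kernel of this smooth field, we obtain compactly supported data with $\wh F(\omega_0)$ as close to $J\Pi_+$ as we wish. On a fixed ball around $\omega_0$ we then have $\lambda_k-\lambda_{k+1}\ge1/2$. There the leading projection $P$ is smooth and satisfies $\|P-J\Pi_+J^*\|<1$.

At a point $\omega$ of the mirror in this ball, $\sigma(\theta)$ commutes with $P(\omega)$. The last inequality forces it to act as the identity on the range of $P(\omega)$. By covariance, $P(\omega)\wh A(\omega)$ vanishes on the eigenspace of $\sigma(\theta)$ for $-1$, so its rank is at most $k/2$. Hence some unit vector in the range of $P(\omega)$ is orthogonal to the range of $Q(\omega)$, and $\|P(\omega)-Q(\omega)\|=1$.

By \eqref{eq:lip}, $\|P-Q\|\ge1/2$ on a layer of measure $\gtrsim1/R$. On this layer $\ell\gtrsim1$, by \eqref{eq:loss} with $\mu=(\lambda_k+\lambda_{k+1})/2$. This proves 3.
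\end{proof}

The obstruction used in 3 persists under small perturbations of the data with support in a fixed ball. The rate $R^{-2}$ can be stable in the same sense. The operators $\sigma(\xi,I)$ identify the fibers over $\omega$ and $\omega+\xi$. So, wherever $\lambda_k>\lambda_{k+1}$, the range of the leading projection $P$ is a vector bundle over an open subset of the torus $\R^d/\Lambda^\bot$.

\begin{prop}
Let the data have compact support. Let $\iota$ be a smooth map from a closed oriented surface $S$ into the part of the torus where $\lambda_k>\lambda_{k+1}$. If the pullback of the range of $P$ has nonzero Chern number, then $\Delta_M(\data,R)\ge cR^{-2}$ for large $R$, with $c=c(\data,M)>0$. If moreover $\beta=2$, then both $\Delta$ and $\Delta_M$ equal $R^{-2+o(1)}$.
\end{prop}

\begin{proof}
The hypothesis also holds for $\iota+y$, for all $y$ in a small fixed ball. Let $A$ and $Q$ be as in the previous proof. The domain of $\wh A$ is a sum of flat line bundles, so it has Chern number zero on $S$. If $\|P-Q\|<1$ on all of $\iota(S)+y$, then $P\wh A$ would be an isomorphism from this bundle onto the range of $P$, which is impossible.

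So $\|P-Q\|=1$ at some point of $\iota(S)+y$. By \eqref{eq:lip} and \eqref{eq:loss}, $\ell\ge c$ at $\iota(z)+y$ for all $z$ in a disc of $S$ of area at least $cR^{-2}$. Integrating over $z$ and $y$ gives $\int_\Omega\ell\ge cR^{-2}$. The last claim follows from Theorem \ref{theo:main}.
\end{proof}

\end{document}
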